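\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcounter{num}
\newcommand{\stmt}[2]{\smallskip\refstepcounter{num}\label{#2}\textbf{#1 \arabic{num}:}}
\newcommand{\eop}{{\hfill$\Box$}\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Grid Sets with No $k+2$ Points on a $k$-Flat Exceeding the Deletion Bound in Every Dimension $d\geq k+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $a(d,k,n)$ for the largest number of points of the grid $[n]^{d}$ with no $k+2$ on a $k$-dimensional flat. For fixed $2\leq k\leq d-2$, the best known lower bound has been the probabilistic estimate $\Omega(n^{d/(k+1)})$. We prove that the exponent $d/(k+1)$ is the true one only for hyperplanes: it can be increased whenever $d\geq k+2$. For sets with no four coplanar points we obtain
\[
a(d,2,n)=\Omega\big(n^{6d/(21-d)}\big),\qquad 4\leq d\leq 7,
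\]
and $\Omega(n^{3d/7})$ for $d\geq 7$. In particular, the complete graph $K_{N}$ has a crossing-free grid drawing of volume $O(N^{17/6})$ in dimension four, whereas dimension three requires order $N^{3}$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{rite} $a(d,k,n)$ for the largest size of a subset of $[n]^{d}=\{1,\ldots,n\}^{d}$ that has no $k+2$ points on a $k$-flat, that is, on an affine subspace of dimension $k$. The integers $1\leq k<d$ stay fixed while $n$ grows. We measure the grid volume that such a set needs by the \textit{volume exponent}
\[
v(d,k)=\limsup_{n\rightarrow\infty}\frac{\log n^{d}}{\log a(d,k,n)}.
\]
Smaller values of $v(d,k)$ correspond to larger sets.

Covering the grid by $n^{d-k}$ parallel $k$-flats shows that
\begin{equation}
v(d,k)\geq d/(d-k). \label{Cover}
\end{equation}
Lefmann~\cite{Lef} compared the sums of $\lfloor (k+2)/2\rfloor$ points and obtained
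\begin{equation}
v(d,k)\geq\lfloor (k+2)/2\rfloor. \label{Pack}
\end{equation}
In the opposite direction,
\begin{equation}
v(d,k)\leq k+1. \label{Del}
\end{equation}
For $d=k+1$, this follows from the moment curve modulo a prime and meets~(\ref{Cover}). For $d\geq k+2$, it was proved by Ghosal, Goenka and Keevash~\cite{GGK}, who take a random subset of the grid and remove a point from each forbidden configuration. We refer to~(\ref{Del}) as the \textit{deletion bound}.

The problem of estimating $a(d,k,n)$ was raised by Brass and Knauer~\cite{BK} and appears in \cite[Section 10.1, Problem 5]{BMP}. To our knowledge, there has been no pair with $2\leq k\leq d-2$ for which the deletion bound was either improved or shown to be tight. We decide its tightness for all pairs.

\stmt{Theorem}{Main} Let $k\geq1$ and $d\geq k+2$. Take any prime $m>k!$ and put
\begin{equation}
D=km+\lceil m/(k+1)\rceil. \label{Dim}
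\end{equation}
Then $a(d,k,n)=\Omega(n^{d/\nu})$, where
\begin{equation}
\nu=k+1-\min\Big(1,\frac{d-k-1}{D-k-1}\Big)\Big(k+1-\frac{D}{m}\Big) \label{Nu}
\end{equation}
is less than $k+1$. Consequently, $v(d,k)=k+1$ if and only if $d=k+1$.\smallskip

For $k=2$ and $m=3$, the theorem gives
\begin{equation}
v(d,2)\leq\max\big((21-d)/6,\ 7/3\big). \label{Planes}
\end{equation}
For any fixed $k$ and large $d$, a prime $m$ between $d/(2k+2)$ and $d/(k+1)$ gives
\[
v(d,k)\leq k+\frac{1}{k+1}+O_{k}(1/d).
\]

Section II compares these bounds with earlier ones, quotes the linear codes that we use, and disposes of the easy range $d\geq D$. Section III contains our main contribution, a construction that carries the gain of a code down to every dimension $d\geq k+2$. Its analysis needs a count of affine dependencies with large coefficients, Theorem~\ref{High}, which is established in Section IV. Section V describes what is left open.

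\section{Previous work}

The case $k=1$ is the no-three-in-line problem. Erd\H{o}s (see~\cite{Roth}) lifted a parabola from a prime field to prove $a(2,1,n)=\Theta(n)$. P\'{o}r and Wood~\cite{PW} used a paraboloid to prove $a(3,1,n)=\Theta(n^{2})$. In higher dimensions, lattice points in convex position~\cite{BL} give
\[
a(d,1,n)=\Omega\big(n^{d(d-1)/(d+1)}\big).
\]
Thus the deletion bound was already known not to be tight for lines. Theorem~\ref{Main} with $m=2$ improves on convex position only for $d=4$, where it raises the exponent from $12/5$ to $8/3$.

\smallskip

Next let $k=2$. Here $a(3,2,n)=\Theta(n)$, and for $d\geq4$ the known bounds are
\[
\Omega\big(n^{d/3}\big)\leq a(d,2,n)\leq O\big(n^{d^{2}/(2d+1)}\big).
\]
The lower bound is from~\cite{GGK}, and the upper bound is due to Suk and Zeng~\cite{SZ}. Table~\ref{Tab} places~(\ref{Planes}) between them.

The segments joining $N\geq 4$ points with no four coplanar form a crossing-free drawing of $K_{N}$. In $\Z^{3}$, any crossing-free straight-line drawing of $K_{N}$ needs a box of volume $\Omega(N^{3})$, as shown in~\cite{CELR}. By Theorem~\ref{Main}, volume $O(N^{17/6})$ suffices in $\Z^{4}$ and volume $O(N^{7/3})$ suffices in $\Z^{7}$.

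\begin{table}[t]
\caption{Exponents of $n$ for sets with no four coplanar points}
\label{Tab}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|ccccc}
$d$ & $4$ & $5$ & $6$ & $7$ & $\geq8$\\ \hline
Lower bound~\cite{GGK} & $\frac43$ & $\frac53$ & $2$ & $\frac73$ & $\frac d3$\\
Theorem~\ref{Main} & $\frac{24}{17}$ & $\frac{15}{8}$ & $\frac{12}{5}$ & $3$ & $\frac{3d}{7}$\\
Upper bound~\cite{SZ} & $\frac{16}{9}$ & $\frac{25}{11}$ & $\frac{36}{13}$ & $\frac{49}{15}$ & $\frac{d^{2}}{2d+1}$
\end{tabular}
\end{table}

\smallskip

For $3\leq k\leq d-2$, the bound of~\cite{GGK} superseded that of Lefmann~\cite{Lef}. Suk and Zeng~\cite{SZ} sharpened~(\ref{Pack}) for $k\equiv2,3\pmod 4$. If a $k$-flat may contain $d+1$ or more points, the problem is of a different nature, and the covering bound is asymptotically attained~\cite{Six}.

\smallskip

Over any field, call a set \textit{$k$-general} if each of its subsets with at most $k+2$ points is affinely independent. Such a set has no $k+2$ points on a $k$-flat. Over a finite field, a set of points $y$ is $k$-general exactly when the vectors $(1,y)$ are the columns of a parity check matrix of a code with distance at least $k+3$. The following is \cite[Theorem 5]{YD}, due to Yekhanin and Dumer, written for that distance. The case $k=2$ goes back to Dumer~\cite{Dumer}.

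\stmt{Theorem}{Codes} Let $m>k!$ and $p>k+1$ be primes, and let $s=\lceil m/(k+1)\rceil$. There is an $F_{p}$-linear injection $x\mapsto\hat{x}$ from $F_{p^{m}}$ to $F_{p^{s(k+1)}}$ such that the $p^{m}$ points
\[
\big(x,x^{2},\ldots,x^{k},\mathrm{Nm}(\hat{x})\big),\qquad x\in F_{p^{m}},
\]
form a $k$-general subset of $F_{p}^{km+s}$. Here $\mathrm{Nm}$ is the norm from $F_{p^{s(k+1)}}$ to $F_{p^{s}}$.\smallskip

Only the parameters of these sets matter below. We say that a pair of positive integers $(m,D)$ is \textit{admissible} for $k$ if
\[
k+2\leq D<(k+1)m
\]
and $F_{p}^{D}$ contains a $k$-general set of size $p^{m}$ for every sufficiently large prime $p$. For a prime $m>k!$ we have $1\leq s<m$. Hence the pair $(m,D)$ given by~(\ref{Dim}) is admissible.

When the grid has at least $D$ coordinates, the classical lifting from a prime field needs only a small change.

\stmt{Lemma}{Large} If $(m,D)$ is admissible for $k$ and $d\geq D$, then $a(d,k,n)=\Omega(n^{dm/D})$.

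\textbf{Proof:} Take a prime $p$ with $n^{d/D}\leq p\leq2n^{d/D}$ and a $k$-general set $C\subseteq F_{p}^{D}$ of size $p^{m}$. Let $\ell(x)=Ax+b$, where $A\in F_{p}^{D\times d}$ and $b\in F_{p}^{D}$ are uniform and independent. Since $p\geq n$, the grid points are distinct modulo $p$. Their images are therefore uniform and pairwise independent.

Put $\mu=n^{d}/p^{D}$, so that $2^{-D}\leq\mu\leq1$. By inclusion--exclusion, each point of $C$ has a preimage in $[n]^{d}$ with probability at least $\mu-\mu^{2}/2\geq2^{-D-1}$. Fix $\ell$ for which at least $2^{-D-1}p^{m}$ points of $C$ have preimages, and select one preimage for each of them.

An affine dependency among at most $k+2$ selected points can be written with integer coefficients whose greatest common divisor is $1$. Applying $\ell$ turns it into a nontrivial affine dependency among distinct points of $C$, which is impossible. \eop

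\section{Construction}

From now on $k+2\leq d<D$ and $e=D-d$. Constants in $O(\cdot)$ depend only on $k$, $d$, $m$ and $D$.

An affine map from $\Z^{d}$ to $F_{p}^{D}$ now has its image in a proper flat, so the proof of Lemma~\ref{Large} fails. We shall supply the $e$ missing coordinates by rounding real affine functions. The resulting map respects only those dependencies that have small coefficients, and the remaining ones will be removed by deletion.

A \textit{circuit} of size $w$ is a tuple $X=(x_{1},\ldots,x_{w})$ of distinct points of $[n]^{d}$ that is affinely dependent while all its proper subtuples are independent. Thus $w\geq3$. The integer solutions $\xi$ of
\begin{equation}
\sum_{i=1}^{w}\xi_{i}=0,\qquad\sum_{i=1}^{w}\xi_{i}x_{i}=0 \label{Rel}
\end{equation}
are the multiples of one vector whose entries have greatest common divisor $1$. This vector is unique up to sign. We call it the \textit{relation} of $X$, and we call $\max_{i}|\xi_{i}|$ the \textit{height} of $X$. A subset of the grid is $k$-general if and only if it contains no circuit of size at most $k+2$.

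Let $p$ be a prime and $H\geq1$ a real number, and put
\[
\eta=\frac{1}{(k+2)H},\qquad\sigma=(2\eta)^{e}.
\]
We regard $F_{p}=\Z/p\Z$ as a subgroup of the circle $\R/p\Z$. For $j=1,\ldots,e$, choose $\theta_{j}\in(\R/p\Z)^{d}$ and $b_{j}\in\R/p\Z$ uniformly and independently, and define
\[
\phi_{j}(x)=\langle\theta_{j},x\rangle+b_{j},\qquad x\in\Z^{d}.
\]
For $x\neq x'$, the values $\phi_{j}(x)$ and $\phi_{j}(x')$ are uniform and independent. This is because multiplication by a nonzero integer, even one divisible by $p$, preserves the uniform measure on the circle.

Let $B$ consist of those $x\in[n]^{d}$ for which every $\phi_{j}(x)$ can be written as
\begin{equation}
\phi_{j}(x)=z_{j}(x)+r_{j}(x),\quad z_{j}(x)\in F_{p},\ \ |r_{j}(x)|<\eta, \label{Round}
\end{equation}
with $r_{j}(x)$ real. This representation is unique because $\eta<1/2$. Each grid point belongs to $B$ with probability $\sigma$. The \textit{label} of $x\in B$ is
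\[
\ell(x)=\big(x\bmod p,\ z_{1}(x),\ldots,z_{e}(x)\big)\in F_{p}^{D}.
\]

The set $B$ is a Bohr set, and the next lemma is the familiar fact that rounding is additive on such a set. We take the use of a random homomorphism to a torus from Green and Wolf~\cite{GW}. Separate treatment of small and large heights, with deletion for the latter, also appears in~\cite{Six}, where the threshold is a constant. Our threshold $H$ will be a power of $n$. Modular algebraic constructions are also combined with sampling and deletion in recent work on Heilbronn's problem~\cite{Heil}.

\stmt{Lemma}{Low} If a circuit in $B$ has size $w\leq k+2$ and height at most $H$, then its labels are affinely dependent over $F_{p}$.

\textbf{Proof:} Let $\xi$ be the relation of the circuit. By~(\ref{Rel}), $\sum_{i}\xi_{i}\phi_{j}(x_{i})=0$ for each $j$. Hence
\[
\sum_{i=1}^{w}\xi_{i}r_{j}(x_{i})\equiv-\sum_{i=1}^{w}\xi_{i}z_{j}(x_{i})\pmod p.
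\]
So the left side is an integer. Its absolute value is less than $wH\eta\leq1$, and therefore it is zero. Together with~(\ref{Rel}), this gives $\sum_{i}\xi_{i}\ell(x_{i})=0$. The entries of $\xi$ sum to zero and are not all divisible by $p$. \eop

The other circuits are controlled by the following estimate. The factor $H^{w-1-d}$ in it is a genuine saving because $d\geq k+2$.

\stmt{Theorem}{High} For $3\leq w\leq k+2$, the expected number of circuits in $B$ that have size $w$ and height greater than $H$ is
\[
O\big(n^{(w-1)d}\,H^{w-1-d}\,\sigma^{w}\big).
\]

Section IV is devoted to its proof. Granting it for now, we finish the construction.

\stmt{Theorem}{Transfer} Let $(m,D)$ be admissible for $k$, let $k+2\leq d<D$, and put
\begin{equation}
\gamma=\frac{(k+1)m-D}{D-k-1}>0. \label{Gamma}
\end{equation}
Then $a(d,k,n)=\Omega\big(n^{dm/(D+\gamma e)}\big)$.

\textbf{Proof:} Let $\varepsilon\in(0,1)$ be a constant to be chosen at the end, and let $n$ be large in terms of $\varepsilon$. Define $p_{0}$ by $p_{0}^{D+\gamma e}=n^{d}/\varepsilon$, and take a prime $p\in[p_{0},2p_{0}]$. Since $D>d$, we have $p\leq n$ for large $n$. Set
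\[
H=p^{\gamma},\qquad\delta=\frac{n^{d}}{p^{D}H^{e}}.
\]
Then
\begin{equation}
2^{-(D+\gamma e)}\varepsilon\leq\delta\leq\varepsilon. \label{Delta}
\end{equation}

Fix a $k$-general set $C\subseteq F_{p}^{D}$ of size $p^{m}$, and let $\rho=p^{m-D}$ be its density. Choose an invertible affine map $g$ of $F_{p}^{D}$ uniformly at random, independently of the functions $\phi_{j}$. The set $gC$ is again $k$-general, and it contains any given point with probability $\rho$.

The affine group acts transitively on affinely independent $w$-tuples. For $w\leq k+2$, the number of these tuples is
\[
p^{D}\prod_{i=0}^{w-2}(p^{D}-p^{i})\geq(p^{D}/2)^{w}.
\]
Hence any affinely independent $y_{1},\ldots,y_{w}$ satisfy
\begin{equation}
\Pr\,[\,y_{1},\ldots,y_{w}\in gC\,]\leq(2\rho)^{w}. \label{Spread}
\end{equation}

Consider the random set
\[
T=\{x\in B:\ \ell(x)\in gC\}.
\]
With $\kappa=(2/(k+2))^{e}\leq1$, we have $\sigma=\kappa H^{-e}$. So the expected size of $T$ is
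\begin{equation}
M=n^{d}\sigma\rho=\kappa\delta p^{m}. \label{Mean}
\end{equation}
We prune $T$ in two steps.

\smallskip

\textit{Repeated labels.} Remove every point of $T$ whose label is shared by another point of $T$, and call the remaining set $T'$. Two points with the same label are congruent modulo $p$. For a given $x$, this leaves at most $(2n/p)^{d}$ candidates $x'\neq x$.

For each candidate and each $j$, the values $\phi_{j}(x)$ and $\phi_{j}(x')$ lie within $\eta$ of the same element of $F_{p}$ with probability $p(2\eta/p)^{2}$. So $x$ and $x'$ both belong to $T$ and have equal labels with probability $\sigma^{2}p^{-e}\rho$. The expected number of removed points is therefore at most
\begin{equation}
n^{d}(2n/p)^{d}\sigma^{2}p^{-e}\rho=2^{d}\kappa\delta M\leq2^{d}\varepsilon M. \label{Loss1}
\end{equation}

\textit{Circuits.} Let $X$ be a circuit of size $w\leq k+2$ in $T'$. Its labels are distinct points of $gC$, so they are affinely independent. By Lemma~\ref{Low}, the height of $X$ exceeds $H$.

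Condition on the functions $\phi_{j}$, which determine $B$ and all labels. Only circuits in $B$ with height greater than $H$ and affinely independent labels can lie in $T'$. By~(\ref{Spread}), each of them does so with probability at most $(2\rho)^{w}$. Theorem~\ref{High} now bounds the expected number of circuits of size $w$ in $T'$ by
\begin{equation}
O\big(M^{w}n^{-d}H^{w-1-d}\big)=O\Big(M\,\frac{(MH)^{w-1}}{(nH)^{d}}\Big). \label{Loss2}
\end{equation}
For large $n$ we have $MH\geq1$, so the last fraction is largest at $w=k+2$.

By~(\ref{Gamma}), $H^{D-k-1}=p^{(k+1)m-D}$, which is the same as
\[
(p^{m}H)^{k+1}=(pH)^{D}.
\]
The definition of $\delta$ gives $(nH)^{d}=\delta(pH)^{D}$. Using~(\ref{Mean}), we find
\[
\frac{(MH)^{k+1}}{(nH)^{d}}\leq\frac{\delta^{k+1}(p^{m}H)^{k+1}}{\delta(pH)^{D}}=\delta^{k}\leq\varepsilon.
\]
Thus~(\ref{Loss2}) is $O(\varepsilon M)$ for every $w\leq k+2$.

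\smallskip

Remove one point from each circuit of size at most $k+2$ in $T'$. What remains is a $k$-general subset of $[n]^{d}$. By~(\ref{Loss1}) and the last estimate, its expected size is at least $(1-K\varepsilon)M$, where $K\geq1$ does not depend on $\varepsilon$ or $n$. Take $\varepsilon=1/(2K)$. Some outcome then has at least $M/2$ points. By~(\ref{Delta}) and~(\ref{Mean}),
\[
M=\Omega(p^{m})=\Omega\big(n^{dm/(D+\gamma e)}\big),
\]
as required. \eop

\textbf{Proof of Theorem~\ref{Main}:} The pair $(m,D)$ is admissible by Theorem~\ref{Codes}. If $d\geq D$, then $\nu=D/m$ and Lemma~\ref{Large} applies. If $d<D$, then Theorem~\ref{Transfer} applies, and
\[
\frac{D+\gamma e}{m}=\frac{D}{m}+\frac{D-d}{D-k-1}\Big(k+1-\frac{D}{m}\Big)=\nu.
\]
Both factors of the product in~(\ref{Nu}) are positive, so $v(d,k)\leq\nu<k+1$. Finally, (\ref{Cover}) and~(\ref{Del}) give $v(k+1,k)=k+1$. \eop

\section{Circuits of large height}

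Theorem~\ref{High} combines a count of circuits in the whole grid with a bound on the probability that one circuit falls into $B$. The count follows the lattice method used by Katznelson~\cite{Kat} for integer matrices of fixed rank, with the height kept as a parameter. Throughout, $3\leq w\leq k+2\leq d$.

We recall one standard fact. If the entries of $\zeta\in\Z^{t+1}$ have greatest common divisor $1$, then the integer vectors orthogonal to $\zeta$ form a lattice of rank $t$ and determinant $\|\zeta\|_{2}$.

\stmt{Lemma}{Ball} Suppose that a lattice $\Lambda$ of rank $t\geq1$ contains $t$ linearly independent vectors of length at most $R$. Then the number of its vectors of length at most $R$ does not exceed $(4tR)^{t}/\det\Lambda$.

\textbf{Proof:} Expand a point of the real span of $\Lambda$ in the given vectors and round the coefficients. This produces a lattice point within distance $tR$. Hence every Voronoi cell of $\Lambda$ lies within distance $tR$ of its center.

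The cells have volume $\det\Lambda$ and disjoint interiors. Those with centers of length at most $R$ lie in a $t$-dimensional ball of radius $2tR$, whose volume is at most $(4tR)^{t}$. \eop

\stmt{Lemma}{Count} The number of circuits in $[n]^{d}$ that have size $w$ and height greater than $H$ is $O(n^{(w-1)d}H^{w-1-d})$.

\textbf{Proof:} Fix a vector $\xi$ that is the relation of at least one circuit of size $w$, and let $h=\max_{i}|\xi_{i}|$. Put $\zeta=(\xi_{1},\ldots,\xi_{w-1})$. Since $\xi_{w}=-(\xi_{1}+\cdots+\xi_{w-1})$, the entries of $\zeta$ have greatest common divisor $1$, and $\|\zeta\|_{2}\geq h/w$. So the lattice $\Lambda\subset\Z^{w-1}$ of vectors orthogonal to $\zeta$ has rank $w-2$ and determinant at least $h/w$.

For a circuit with relation $\xi$, form the $d\times(w-1)$ matrix with columns
\[
x_{1}-x_{w},\ \ldots,\ x_{w-1}-x_{w}.
\]
By~(\ref{Rel}), its rows belong to $\Lambda$. They have length at most $wn$. The matrix has rank $w-2$, because a circuit spans a flat of that dimension. Since at least one such matrix exists, Lemma~\ref{Ball} applies with $R=wn$ and leaves $O(n^{w-2}/h)$ possibilities for each row.

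A circuit is determined by $x_{w}$ and this matrix. Thus $O(n^{(w-1)d}h^{-d})$ circuits have relation $\xi$.

There are $O(h^{w-2})$ relations of height $h$, since one entry is $\pm h$ and another is determined by the zero sum. As $w-2-d\leq-2$ and $H\geq1$,
\[
\sum_{h>H}h^{w-2-d}=O(H^{w-1-d}),
\]
and the lemma follows. \eop

The events $x_{i}\in B$ are not independent along a circuit. We show that, once the height exceeds $H$, this costs only a constant factor.

\stmt{Lemma}{Prob} A fixed circuit of size $w$ and height $h>H$ lies in $B$ with probability at most $(k+2)^{e}\sigma^{w}$.

\textbf{Proof:} Let $\xi$ be the relation of the circuit, and order the points so that $|\xi_{w}|=h$. Fix $j$, and let $u_{i}\in\R/\Z$ be the reduction of $\phi_{j}(x_{i})$ modulo $1$. Then $\phi_{j}(x_{i})$ has the form~(\ref{Round}) if and only if $u_{i}$ lies in the arc $I=(-\eta,\eta)$.

We claim that $u=(u_{1},\ldots,u_{w})$ can be sampled as follows. First choose $u_{1},\ldots,u_{w-1}$ uniformly and independently. Then choose $u_{w}$ uniformly among the $h$ solutions of
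\begin{equation}
\xi_{w}u_{w}=-\sum_{i<w}\xi_{i}u_{i}\quad\mbox{in }\R/\Z. \label{Fiber}
\end{equation}
To prove the claim, we compare the Fourier coefficients $\mathbb{E}\exp(2\pi\sqrt{-1}\,\langle c,u\rangle)$, $c\in\Z^{w}$, of the two distributions.

\begin{itemize}
\item In the original distribution, $\theta_{j}$ and $b_{j}$ are uniform and independent modulo $1$. The coefficient is therefore $1$ if $\sum c_{i}=0$ and $\sum c_{i}x_{i}=0$, and is $0$ otherwise. For a circuit, these equations say that $c\in\Z\xi$.

\item In the second distribution, the average over the solutions of~(\ref{Fiber}) vanishes unless $c_{w}=\lambda\xi_{w}$ for an integer $\lambda$. In that case $\langle c,u\rangle=\sum_{i<w}(c_{i}-\lambda\xi_{i})u_{i}$. The coefficient is then $1$ if $c=\lambda\xi$, and is $0$ otherwise.
\end{itemize}
The coefficients agree, so the claim holds.

The solutions of~(\ref{Fiber}) are equally spaced on the circle, so at most $2\eta h+1$ of them lie in $I$. Also $1/h<1/H=(k+2)\eta$. Hence
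\[
\Pr\,[\,u\in I^{w}\,]\leq(2\eta)^{w-1}\Big(2\eta+\frac{1}{h}\Big)\leq(k+2)(2\eta)^{w}.
\]
Multiplying over the $e$ independent functions $\phi_{j}$ gives the stated bound. \eop

\textbf{Proof of Theorem~\ref{High}:} Sum the bound of Lemma~\ref{Prob} over the circuits counted in Lemma~\ref{Count}. \eop

\section{Conclusion}

The deletion exponent $d/(k+1)$ for grid sets with no $k+2$ points on a $k$-flat is optimal for hyperplanes and in no other case. The gain is appreciable for planes. For large $k$ and $d$ close to $k$ it is very small, because Theorem~\ref{Codes} requires $m>k!$. Lemma~\ref{Large} and Theorem~\ref{Transfer} accept any admissible pair, so better linear codes would translate directly into larger grid sets.

We have not determined $v(d,k)$ for any pair with $2\leq k\leq d-2$. In the first such case the bounds are now $9/4\leq v(4,2)\leq17/6$. We also do not know whether $v(d,2)$ tends to $2$ as $d$ grows. Yekhanin's nonlinear codes~\cite{Yek} reach the analogous value over every fixed alphabet, but they do not provide admissible pairs.

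\end{document}
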